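\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\dist}{dist}

\title[Multiple membranes in the plane]{A short proof of free boundary regularity for multiple membranes in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
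We give short proofs of two theorems of Savin and Yu on the $N$-membrane problem in the plane: blow-ups are unique, with a logarithmic rate, and the free boundaries are $C^{1,\log}$ near regular intersection points. Both come from one \L ojasiewicz inequality for an ordinary differential equation on the circle.
\end{abstract}

\maketitle

\section{Introduction}

The $N$-membrane problem models a stack of elastic membranes that are pushed against one another and cannot cross. Given weights $\omega_i>0$ and constant forces $f_1>f_2>\dots>f_N$, the heights $\bu=(u_1,\dots,u_N)$ minimize
\begin{equation}\label{energy}
\int_\Omega\sum\omega_i\Big(\frac12|\nabla u_i|^2+f_iu_i\Big)dx
\qquad\text{subject to}\qquad u_1\ge u_2\ge\dots\ge u_N,
\end{equation}
with fixed boundary data. The \emph{gaps} and the \emph{free boundaries} are
$$w_k:=u_k-u_{k+1},\qquad \Gamma_k:=\partial\{w_k>0\},\qquad 1\le k\le N-1.$$

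For $N=2$ this is the obstacle problem \cite{C,W}. For general $N$, existence and $C^{1,\alpha}$ regularity go back to Chipot and Vergara-Caffarelli \cite{CV}. Savin and Yu proved $C^{1,1}$ regularity and classified the homogeneous solutions in the plane in \cite{SY1}. They treated the free boundaries for $N=3$ in \cite{SY2}, where they showed that $C^{1,\log}$ regularity is optimal, and for all $N$ in the plane in \cite{SY3}. Our purpose is to give simpler proofs of the two main theorems of \cite{SY3}.

From now on $\Omega\subset\R^2$. Subtracting weighted averages does not affect the gaps, so, as in \cite{SY3}, we normalize
$$\sum\omega_iu_i=0,\qquad\sum\omega_if_i=0.$$
A \emph{cone} is a solution in $\R^2$ which is homogeneous of degree $2$ and has $0\in\bigcap\Gamma_k$. The basic example is
$$\bp_0(x):=\frac12(x_2^+)^2\,\bff.$$
Constants that depend only on $N$, $\omega$ and $\bff$ are called universal.

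\begin{thm}[Savin--Yu]\label{T1}
Let $\bu$ be a solution with $0\in\bigcap\Gamma_k$. Then the rescalings $r^{-2}\bu(rx)$ have a unique limit $\bp$ as $r\to0$. This limit is a cone, and
$$\bu(x)=\bp(x)+O\big(|x|^2(-\log|x|)^{-1}\big).$$
\end{thm}

\begin{thm}[Savin--Yu]\label{T2}
There are universal $\eps_0,C>0$ such that, if $\bu$ is a solution with $|\bu-\bp_0|\le\eps_0$ in $B_1$, then each $\Gamma_k\cap B_{1/2}$ is a graph $x_2=\varphi_k(x_1)$ with
$$|\varphi_k'(s)-\varphi_k'(s')|\le C\big(-\log|s-s'|\big)^{-1}.$$
\end{thm}

The proof in \cite{SY3} builds approximate solutions from a family of global 1D solutions, linearizes around them by means of barriers, and derives a dichotomy between improved approximation and loss of energy. Degenerate cones, for which some contact set has measure zero, require a separate Harnack theory. Theorem \ref{T2} also needs a lower bound for the Weiss energy, which is obtained by a topological argument.

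We use none of these steps. Instead we look at one circle at a time. The trace $\bv$ of $r^{-2}\bu$ on $\partial B_r$ solves the ordinary differential equation of cones up to an error, whose $L^1$ norm $\eps$ is controlled by the drop of the Weiss energy. Testing this equation with $\cos2\theta$ and $\sin2\theta$ shows that each contact set either has measure $O(\eps)$, or differs from a half circle by a set of measure $O(\eps^{1/2})$. Sets of the first kind can be absorbed in the error, and this disposes of the degenerate cones. One integration by parts then gives
\begin{equation}\label{intro}
|E(\bv)-E(\bp)|\le C\eps^{3/2}
\end{equation}
for the energy $E$ on the circle, and Theorem \ref{T1} follows. For Theorem \ref{T2} we show that flatness on a single circle makes all the gaps monotone in a wide cone of directions inside it. Since \eqref{intro} is two-sided, it produces such a circle even when the free boundaries have no common point.

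The paper is self-contained apart from standard facts about the Laplacian, but several ideas are borrowed. Deducing uniqueness from a \L ojasiewicz inequality on the sphere is the method of Simon \cite{S}, adapted to obstacle problems by Colombo, Spolaor and Velichkov \cite{CSV}. Proposition \ref{rigid} recasts the classification argument of \cite{SY1}. The idea of running that argument a second time and quantifying it by homogeneity is from \cite[Section 4]{SY3}. The exponent $3/2$, and the use of a harmonic polynomial with a sign on the degenerate contact rays, also appear in \cite{SY3}. Lemma \ref{mono} extends to systems Caffarelli's directional monotonicity lemma \cite{C}.

Section 2 contains the basic properties of solutions. In Section 3 we study contact sets on the circle, and in Section 4 we prove \eqref{intro}. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

\section{Notation and preliminaries}

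In this section we write the Euler--Lagrange equation in terms of the gaps and recall the growth estimates.

\medskip
{\bf Notation.} On $\R^N$ we use the product $\mathbf a\cdot\mathbf b=\sum\omega_ia_ib_i$. Our functions take values in $X:=\{\sum\omega_ia_i=0\}$. The vectors $\bn_k$ defined by $\bn_k\cdot\mathbf a=a_k-a_{k+1}$ form a basis of $X$, so an element of $X$ is determined by its gaps. We set
$$A_{jk}:=\bn_j\cdot\bn_k,\qquad g_k:=\bn_k\cdot\bff>0,\qquad \beta_k:=\sum_{i\le k}\omega_if_i>0.$$
Then $A_{jk}\le0$ for $j\ne k$, and $\bff=\sum\beta_k\bn_k$. We write $f_{[i,j]}$ for the weighted average of $f_i,\dots,f_j$.

\medskip
{\bf Clusters.} A set $S\subset\{1,\dots,N-1\}$ divides $\{1,\dots,N\}$ into intervals, called \emph{clusters}, by joining $k$ to $k+1$ whenever $k\in S$. Let $\bF(S)\in X$ be obtained by replacing each $f_i$ with the weighted average of $\bff$ over the cluster of $i$. Define $\mu_k(S)$ and $\lambda_k(S)$ by
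\begin{equation}\label{mulam}
\bF(S)=\bff-\sum\mu_k\bn_k,\qquad \lambda_k=\bn_k\cdot\bF(S)=g_k-\sum_jA_{kj}\mu_j,
\end{equation}
so that $\mu_k=\sum_{i\le k}\omega_i(f_i-F_i)$. If the cluster of $k$ begins at $i$ and the cluster of $k+1$ ends at $j$, then
\begin{equation}\label{explicit}
\begin{aligned}
&\lambda_k=0,&&\mu_k=(\omega_i+\dots+\omega_k)(f_{[i,k]}-f_{[i,j]})>0&&\text{if }k\in S,\\
&\mu_k=0,&&\lambda_k=f_{[i,k]}-f_{[k+1,j]}\ge g_k&&\text{if }k\notin S.
\end{aligned}
\end{equation}
In both cases $\mu_k+\lambda_k$ is positive and \emph{strictly increasing in $j$}. Also, if $l\notin S$, then the numbers $\mu_k,\lambda_k$ with $k\ne l$ are those of two separate problems, with membranes $1,\dots,l$ and $l+1,\dots,N$.

\medskip
{\bf The equation.} The minimizer of \eqref{energy} satisfies, with bounded functions $\mu_k$,
\begin{equation}\label{EL}
\Delta\bu=\bff-\sum\mu_k\bn_k,\qquad w_k\ge0,\quad\mu_k\ge0,\quad\mu_kw_k=0.
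\end{equation}
This is classical \cite{CV,ARS}, and can be seen as follows. Minimize $\int\frac12|\nabla\bu|^2+\sum\beta_kw_k^+$ with the same data and no ordering constraint. The minimizer solves $\Delta\bu=\sum(\beta_k-\mu_k)\bn_k$, where $0\le\mu_k\le\beta_k$, $\mu_k=0$ on $\{w_k>0\}$ and $\mu_k=\beta_k$ on $\{w_k<0\}$. On the last set $\Delta w_k\le0$, by the sign of $A_{jk}$, and testing with $w_k^-$ gives $w_k\ge0$. So this function is also the minimizer of \eqref{energy}.

By a \emph{solution} we mean a solution of \eqref{EL}. Solutions belong to $W^{2,q}_{loc}\cap C^{1,\alpha}_{loc}$ for all $q<\infty$ and $\alpha<1$, hence $\Delta w_k=0$ a.e.\ on $\{w_k=0\}$. Thus membranes in contact have the same Laplacian, and summing over each cluster shows that \eqref{EL} is equivalent to
\begin{equation}\label{EL2}
w_k\ge0,\qquad\Delta\bu=\bF(S(x))\ \text{ a.e.},\qquad S(x):=\{k:w_k(x)=0\}.
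\end{equation}
In particular $\mu_k=\mu_k(S(x))$ and $\Delta w_k=\lambda_k(S(x))$.

\medskip
{\bf Growth and compactness.} If $w\ge0$ is continuous and $\Delta w\ge c>0$ in $\{w>0\}$, then comparison with a paraboloid gives the usual nondegeneracy estimate \cite{C},
\begin{equation}\label{ND}
\max_{\partial B_r(x_0)}w\ge cr^2/4\qquad\text{for }x_0\in\overline{\{w>0\}}.
\end{equation}
This applies to $w_k$ with $c=g_k$. Since $|\Delta w_k|\le C$, the Harnack inequality also gives $w_k\le Cr^2$ in $B_r(x_0)$ if $w_k(x_0)=0$ and $B_{2r}(x_0)\subset\Omega$. Finally, \eqref{EL} is stable under locally uniform convergence of $\bu$ and weak-$*$ convergence of the $\mu_k$. Together with the interior $C^{1,\alpha}$ estimate, these facts prove the next lemma.

\begin{lem}\label{compact}
Let $\bu^m$ be solutions in $B_{R_m}$, with $R_m\to\infty$ and $\dist(0,\Gamma_k(\bu^m))\to0$ for all $k$. Then a subsequence converges in $C^1_{loc}(\R^2)$ to a solution with $0\in\bigcap\Gamma_k$.
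\end{lem}

\section{Contact sets on the circle}

In this section we prove a rigidity statement for subsets of $\Sp=\R/2\pi\mathbb Z$. We use it twice, first to describe the cones and then to quantify that description.

A \emph{loop} is a $\pi$-periodic Lipschitz map $\gamma:\R\to\R^2$ which sends $[0,\pi)$ bijectively onto the boundary of a strictly convex body. The main example is
$$\gamma_0(\theta):=(\cos2\theta,\sin2\theta),$$
whose components span the kernel of $\cL:=\partial_\theta^2+4$. We begin with the chord argument familiar from Herglotz's proof of the four vertex theorem.

\begin{lem}\label{chord}
Let $\gamma$ be a loop, and let $I^m$ be finitely many nested arcs, possibly empty, of length at most $\pi$. If $\sum c_m\int_{I^m}d\gamma=0$ with all $c_m>0$, then each $I^m$ has length $0$ or $\pi$.
\end{lem}

\begin{proof}
Discard the arcs of length $0$ or $\pi$, which contribute nothing. If any arcs remain, we can write their endpoints as $a_m<b_m$ and find $s,s'$ such that $s<a_m<s'<b_m<s+\pi$ for all $m$. The line through $\gamma(s)$ and $\gamma(s')$ strictly separates the points $\gamma(a_m)$ from the points $\gamma(b_m)$. Hence $\sum c_m(\gamma(b_m)-\gamma(a_m))\ne0$, a contradiction.
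\end{proof}

\begin{defi}
A \emph{configuration} is a family of closed sets $\Lambda_1,\dots,\Lambda_{N-1}\subset\Sp$. It determines $S(\theta):=\{k:\theta\in\Lambda_k\}$, and hence functions $\mu_k(\theta)$, $\lambda_k(\theta)$. It is \emph{$\gamma$-balanced} if for every $k$ we have $\Lambda_k\ne\Sp$,
$$\int_{\Sp}\mu_k\,d\gamma=0,\qquad\text{and}\qquad\int_J\lambda_k\,d\gamma=0\quad\text{for each component $J$ of }\Sp\setminus\Lambda_k.$$
\end{defi}

\begin{prop}\label{rigid}
Let a configuration be $\gamma$-balanced for some loop $\gamma$. Then each $\Lambda_k$ is a null set or a half circle. If $\Lambda_k$ and $\Lambda_{k+1}$ are both half circles, they have the same endpoints.
\end{prop}

\begin{proof}
A null set splits the configuration into two balanced ones with fewer membranes. By induction on $N$ we may therefore assume that no $\Lambda_k$ is null.

Call an open arc $I$ with $0<|I|\le\pi$ a \emph{$k$-arc} if each of $\Lambda_1,\dots,\Lambda_k$ either contains $I$ or is disjoint from it, and $\int_I(\mu_k+\lambda_k)\,d\gamma=0$. Call it \emph{short} if $|I|<\pi$. Given a $k$-arc, put $I^k:=I$ and $I^m:=I^{m-1}\cap\Lambda_m$ for $m>k$. On $I$, only the index $j$ in \eqref{explicit} can vary, and $j>m$ exactly on $I^m$. Thus
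$$\mu_k+\lambda_k=\sum_{m\ge k}c_m\chi_{I^m}\quad\text{on }I,\qquad c_m>0.$$
Suppose that some $I^m$ is disconnected, and take the first such $m$. Then the arc $I^{m-1}$ contains the closure of a component of $\Sp\setminus\Lambda_m$, and this component is a short $m$-arc with $m>k$.

It follows that there are no short arcs. Indeed, for a short $k$-arc with $k$ as large as possible all the $I^m$ would be connected, contradicting Lemma \ref{chord}. Consequently the $I^m$ are connected for every $k$-arc, and Lemma \ref{chord} gives
\begin{equation}\label{allornothing}
\text{$\Lambda_{k+1}$ either contains a given $k$-arc or meets it in at most one point.}
\end{equation}

As there are no short $1$-arcs, each component of $\Sp\setminus\Lambda_1$ has length at least $\pi$. Since $\Lambda_1$ is not null, there is only one component. So the interior of $\Lambda_1$ is a $1$-arc, and $\Lambda_1$ is a half circle.

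Suppose now that $\Lambda_1,\dots,\Lambda_k$ are half circles with the same endpoints. Both open half circles with these endpoints are $k$-arcs. The closed set $\Lambda_{k+1}$ is neither null nor all of $\Sp$, so by \eqref{allornothing} it contains exactly one of them. It misses the other, since a single point there would create a short $(k+1)$-arc. The conclusion follows by induction on $k$.
\end{proof}

We identify a cone $\bp$ with its trace on $\Sp$. By \eqref{EL2} it solves $\cL\bp=\bF(S)$, for the configuration of contact sets $H_k:=\{\bn_k\cdot\bp=0\}$.

\begin{cor}\label{cones}
The contact sets $H_k$ of a cone satisfy the conclusion of Proposition \ref{rigid}. If $H_k$ is null, there is a function $q$ with $\cL q=0$ and $q\ge g_k/4$ on $H_k$.
\end{cor}

\begin{proof}
Multiply $\cL\bp=\bff-\sum\mu_k\bn_k$ by the components of $\gamma_0'$ and integrate by parts over $\Sp$. Do the same with $\cL w_k=\lambda_k$ over a component of $\Sp\setminus H_k$, at whose ends $w_k=w_k'=0$. Since $0\in\Gamma_k$, we also have $H_k\ne\Sp$. So the configuration is $\gamma_0$-balanced.

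It follows that $\mu_j=c_j\chi_{H_j}$ a.e., with constants $c_j\ge0$. If $H_j$ is a half circle with endpoint $\alpha_j$, let $\psi_j:=\frac{c_j}2\sin^2(\theta-\alpha_j)\chi_{H_j}$. Otherwise let $\psi_j:=0$. Then $\psi_j\ge0$ and $\cL\psi_j=\mu_j$. By \eqref{mulam} and the sign of $A_{kj}$, the function
$$q:=\frac{g_k}4-w_k-\sum_{j\ne k}A_{kj}\psi_j$$
has the required properties.
\end{proof}

\begin{cor}\label{quant}
There are universal $\delta_0,C>0$ with the following property. Let $H_1,\dots,H_{N-1}$ be half circles with the same endpoints, and let $I_k$ be a closed arc obtained by moving the endpoints of $H_k$ by at most $\delta_0$. Suppose that the configuration $(I_k)$ satisfies $|\int_{\Sp}\mu_k\,d\gamma_0|\le\eps$ for all $k$. Then, after a common rotation of the $H_k$, the endpoints of each $I_k$ are within $C\eps^{1/2}$ of the corresponding endpoints of $H_k$.
\end{cor}

\begin{proof}
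Rotate the $H_k$ by at most $\delta_0$, and choose the origin of $\theta$, so that their endpoints are $0,\pi$ and those of $I_k$ are $a_k,\pi+b_k$ with $a_1=0$. Let $\xi:=(a_k,b_k)_k$, with the maximum norm. We must show that $|\xi|^2\le C\eps$.

Every $\xi$ with $a_1=0$ and $|\xi|\le1$ defines a configuration in this way. Let $c_k$ be the value of $\mu_k$ inside $H_k$ when $\xi=0$, and put
$$\phi_k(\theta):=\mu_k(\theta)+\mu_k(\theta+\pi)-c_k,\qquad|\theta|\le\pi/2.$$
The vector $\phi=(\phi_k)$ depends only on the signs of the numbers $\theta-a_j$ and $\theta-b_j$, and it vanishes for $|\theta|>|\xi|$. Hence
$$M_0(\xi):=\int_{-1}^1\phi\,d\theta,\qquad M_1(\xi):=\int_{-1}^1\theta\,\phi\,d\theta$$
are continuous, and positively homogeneous of degrees $1$ and $2$. Moreover, for every loop $\gamma$,
\begin{equation}\label{fold}
\int_{\Sp}\mu_k\,d\gamma=\int_{-1}^1\phi_k\,d\gamma.
\end{equation}

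Let $\gamma_1$ be a loop around the lens $\{x_1^2\le x_2\le2-x_1^2\}$ with $\gamma_1(\theta)=(\theta,\theta^2)$ on $[-1,1]$. If $M_0(\xi)=M_1(\xi)=0$, then $\int_{\Sp}\mu_k\,d\gamma_1=0$ for all $k$, and so $\int_{\Sp}\lambda_k\,d\gamma_1=0$ by \eqref{mulam}. As $\Sp\setminus I_k$ is connected, the configuration is $\gamma_1$-balanced, and Proposition \ref{rigid} forces $\xi=0$. By compactness of $\{|\xi|=1\}$ and homogeneity,
$$|M_0(\xi)|+|M_1(\xi)|\ge c|\xi|^2.$$
On the other hand $\gamma_0'=(-4\theta,2)+O(\theta^2)$, so for the given configuration \eqref{fold} bounds the left side by $C\eps+C|\xi|^3$. Since $|\xi|\le2\delta_0$, the last term can be absorbed.
\end{proof}

\section{Approximate cones}

In this section we prove the \L ojasiewicz inequality for the energy
$$E(\bv):=\int_{\Sp}\Big(\frac12|\bv'|^2-2|\bv|^2+\bff\cdot\bv\Big)d\theta=\int_{\Sp}\Big(\bff-\frac12\cL\bv\Big)\cdot\bv\,d\theta.$$

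\begin{defi}
A function $\bv\in W^{2,1}(\Sp;X)$ is an \emph{$\eps$-approximate cone} if its gaps $w_k=\bn_k\cdot\bv$ are nonnegative and, for the configuration $\Lambda_k:=\{w_k=0\}$,
\begin{equation}\label{ode}
\cL\bv=\bF(S)+\bh,\qquad\|\bh\|_{L^1}\le\eps.
\end{equation}
\end{defi}

\begin{prop}\label{loj}
For each cone $\bp$ there are $\delta,C>0$ such that every $\eps$-approximate cone $\bv$ with $\|\bv-\bp\|_{C^1}\le\delta$ satisfies
$$|E(\bv)-E(\bp)|\le C\eps^{3/2}.$$
If $\bp=\bp_0$, then in addition $\|\bv-\tilde\bp\|_{C^1}\le C\eps^{1/2}$ for some rotation $\tilde\bp$ of $\bp_0$.
\end{prop}

\begin{proof}
Once $\delta$ is fixed, both claims are trivial for $\eps\ge\delta$. So assume $\eps\le\delta$; the constants below depend on $\bp$ but not on $\delta$. Testing \eqref{ode} with the kernel of $\cL$ gives
\begin{equation}\label{moment}
\Big|\int_{\Sp}\mu_k\,d\gamma_0\Big|\le C\eps\qquad\text{for all }k.
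\end{equation}
Let $H_k$ be the contact sets of $\bp$.

\smallskip
{\it Step 1: up to measure $C\eps$, each $\Lambda_k$ is empty or an arc.}

Suppose that $H_k$ is null, and take $q$ from Corollary \ref{cones}. For small $\delta$ we have $q\ge g_k/8$ on $\Lambda_k$. By \eqref{explicit} and \eqref{moment},
\begin{equation}\label{null}
|\Lambda_k|\le C\int_{\Sp}\mu_kq\,d\theta\le C\eps.
\end{equation}
In this case we set $I_k:=\emptyset$.

Suppose that $H_k$ is a half circle. Extend it at both ends, by less than $\delta_0$, to a fixed arc $H_k'$ on which $4\,\bn_k\cdot\bp\le g_k/4$. For small $\delta$ we have $\Lambda_k\subset H_k'$, and $4w_k\le g_k/2$ on $H_k'$. Integrating $w_k''=\lambda_k-4w_k+\bn_k\cdot\bh$ over an arc $J\subset H_k'\setminus\Lambda_k$, where $\lambda_k\ge g_k$, we find
\begin{equation}\label{holes}
\frac{g_k}2|J|\le\int_Jw_k''+C\int_J|\bh|.
\end{equation}
If $J\subset H_k$, the right side is at most $C\delta$, because $|w_k'|\le C\delta$ on $H_k$. So the smallest arc $I_k\subset H_k'$ containing $\Lambda_k$ has its endpoints within $\delta_0$ of those of $H_k$. If $J$ is a component of $I_k\setminus\Lambda_k$, then $w_k'=0$ at both ends of $J$. Summing \eqref{holes} over these components gives $|I_k\setminus\Lambda_k|\le C\eps$.

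\smallskip
{\it Step 2: a comparison function.}

By Step 1, \eqref{moment} also holds for the configuration $(I_k)$. The empty sets split this configuration into independent groups, and by Corollary \ref{cones} we may apply Corollary \ref{quant} to each group. We obtain half circles $\tilde H_k$, which are the $H_k$ rotated by one angle for each group. For null $H_k$ we put $\tilde H_k:=\emptyset$. The symmetric difference $Z_k$ of $\Lambda_k$ and $\tilde H_k$ satisfies
\begin{equation}\label{Z}
|Z_k|\le C\eps^{1/2}.
\end{equation}
When $\tilde H_k$ is a half circle, $\Lambda_k\subset I_k$ lies within distance $C\eps^{1/2}$ of it. Hence, by \eqref{Z},
\begin{equation}\label{near}
\dist(\theta,\Lambda_k\cap\tilde H_k)\le C\eps^{1/2}\qquad\text{for }\theta\in Z_k.
\end{equation}

Let $\tilde\mu_k,\tilde\lambda_k$ belong to the configuration $(\tilde H_k)$. Solve $\cL\tilde w_k=\tilde\lambda_k$ with the same value and derivative as $w_k$ at one point, which we take in $\Lambda_k\cap\tilde H_k$ if $\tilde H_k\ne\emptyset$. The solution is $2\pi$-periodic: by \eqref{mulam}, $\tilde\lambda_k$ is a linear combination of a constant and characteristic functions of half circles, so it is orthogonal to the kernel of $\cL$. Also
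$$\tilde w_k=0\quad\text{on }\tilde H_k,$$
since there both the initial data and $\tilde\lambda_k$ vanish.

Let $\tilde\bp:\Sp\to X$ have gaps $\tilde w_k$, so that $\cL\tilde\bp=\bff-\sum\tilde\mu_k\bn_k$. Its components need not be ordered, and we shall not need them to be. By \eqref{Z} we have $\|\cL(w_k-\tilde w_k)\|_{L^1}\le C\eps^{1/2}$, and variation of constants gives
\begin{equation}\label{close}
\|\bv-\tilde\bp\|_{C^1}\le C\eps^{1/2}.
\end{equation}
If $\bp=\bp_0$, all the $\tilde H_k$ are the same half circle, and $\tilde\bp$ is a rotation of $\bp_0$.

\smallskip
{\it Step 3: the energy.}

Since $\tilde\mu_k\tilde w_k=0$,
$$E(\tilde\bp)=\frac12\int\bff\cdot\tilde\bp=\frac18\int\bff\cdot\cL\tilde\bp=\frac18\int\Big(|\bff|^2-\sum g_k\tilde\mu_k\Big).$$
The same formula holds for $\bp$, and rotating the groups does not change the last integral. Thus $E(\tilde\bp)=E(\bp)$. By the symmetry of $\cL$,
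\begin{align*}
2\big(E(\bv)-E(\tilde\bp)\big)&=\int(2\bff-\cL\bv-\cL\tilde\bp)\cdot(\bv-\tilde\bp)\\
&=\sum_k\int_{Z_k}(\mu_k+\tilde\mu_k)(w_k-\tilde w_k)-\int\bh\cdot(\bv-\tilde\bp),
\end{align*}
because outside $Z_k$ either $\mu_k=\tilde\mu_k=0$ or $w_k=\tilde w_k=0$. The last integral is $O(\eps^{3/2})$ by \eqref{close}. So are the terms with null $H_k$, by \eqref{null} and \eqref{close}. In the other terms $w_k-\tilde w_k$ vanishes on $\Lambda_k\cap\tilde H_k$, hence it is $O(\eps)$ on $Z_k$ by \eqref{near} and \eqref{close}. By \eqref{Z} these terms are $O(\eps^{3/2})$ as well.
\end{proof}

\section{Weiss monotonicity and uniqueness}

In this section we apply Proposition \ref{loj} to the traces of a solution and prove Theorem \ref{T1}. For a solution $\bu$ defined near the origin, set
$$\bv(t,\theta):=e^{2t}\bu(e^{-t}\cos\theta,e^{-t}\sin\theta).$$
Equation \eqref{EL2} becomes
\begin{equation}\label{cyl}
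\bv_{tt}-4\bv_t+\cL\bv=\bF(S)=\bff-\sum\mu_k\bn_k.
\end{equation}
So for a.e.\ $t$ the function $\bv(t)=\bv(t,\cdot)$ is an $\eps(t)$-approximate cone, where
$$\eps(t):=\|4\bv_t-\bv_{tt}\|_{L^1(\Sp)}+\|\bv_t\|_{L^\infty(\Sp)}.$$
We use the following form of the Weiss energy (compare \cite{W,SY1}):
$$W(t):=E(\bv(t))-\frac12\int_{\Sp}|\bv_t|^2\,d\theta.$$

\begin{lem}\label{weiss}
We have $W'=-4\int_{\Sp}|\bv_t|^2\,d\theta$, and
\begin{equation}\label{cacc}
\int_{t+1}^{t+2}\eps(s)^2\,ds\le C\big(W(t)-W(t+3)\big).
\end{equation}
\end{lem}

\begin{proof}
As $\bv\in C^1\cap W^{2,2}_{loc}$, the function $W$ is locally absolutely continuous, and
$$W'=\int_{\Sp}(\bff-\cL\bv-\bv_{tt})\cdot\bv_t=\int_{\Sp}\Big(\sum\mu_k\bn_k-4\bv_t\Big)\cdot\bv_t.$$
Where $\mu_k\ne0$ the gap $\bn_k\cdot\bv$ is at its minimum, so $\bn_k\cdot\bv_t=0$. This proves the first claim.

By \eqref{cyl} and the conditions on $\mu_k$, $w_k$ in \eqref{EL}, the difference $\bz:=\bv(\cdot+\tau,\cdot)-\bv$ satisfies
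$$\bz\cdot(\bz_{tt}+\bz_{\theta\theta}-4\bz_t+4\bz)\ge0.$$
Multiply by the square of a cutoff function of $t$, integrate by parts, and use Young's inequality. Dividing by $\tau^2$ and letting $\tau\to0$, we obtain the Caccioppoli inequality
$$\int_{t+1}^{t+2}\!\!\int_{\Sp}\big(|\bv_{tt}|^2+|\bv_{t\theta}|^2\big)\le C\int_t^{t+3}\!\!\int_{\Sp}|\bv_t|^2.$$
Since $H^1(\Sp)\subset L^\infty(\Sp)$, this gives \eqref{cacc}.
\end{proof}

\begin{prop}\label{decay}
Let $\cK$ be a family of cones which is compact in $C^1(\Sp)$ and on which $E$ has a constant value $E_0$. There are $\delta,C>0$, depending on $\cK$, such that if
\begin{equation}\label{hyp}
\dist_{C^1}(\bv(t),\cK)+\|\bv_t(t)\|_{L^\infty}\le\delta
\end{equation}
for all $t\in[t_0,t_1]$, then
$$-C(t_1-t)^{-3}\le W(t)-E_0\le C(t-t_0)^{-3}\qquad\text{for }t_0<t<t_1.$$
\end{prop}

\begin{proof}
By a finite covering, Proposition \ref{loj} holds with one constant in a $\delta$-neighborhood of $\cK$. The function $a:=W-E_0$ is nonincreasing, and $|a|\le C$ by \eqref{hyp}. For $t_0\le t\le t_1-3$ let $D:=a(t)-a(t+3)$. By \eqref{cacc} there is $s\in(t+1,t+2)$ such that $\bv(s)$ is an $\eps(s)$-approximate cone and $\eps(s)^2\le CD$. Then
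$$|a(s)|\le C\eps(s)^{3/2}+C\eps(s)^2\le CD^{3/4}.$$
Both $a(t)$ and $a(t+3)$ are within $D\le CD^{3/4}$ of $a(s)$, so
\begin{equation}\label{discrete}
|a(t)|^{4/3}+|a(t+3)|^{4/3}\le C\big(a(t)-a(t+3)\big).
\end{equation}
If $a(t+3)>0$, this implies
$$a(t+3)^{-1/3}-a(t)^{-1/3}\ge\tfrac13\,a(t)^{-4/3}D\ge c.$$
Summing these inequalities, and using $|a|\le C$ when $t-t_0\le3$, we get the upper bound. The lower bound follows in the same way, since $-a(-t)$ also satisfies \eqref{discrete}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{compact}, the rescalings $r^{-2}\bu(rx)$ are precompact in $C^1_{loc}$ as $r\to0$, and all their limits have $0\in\bigcap\Gamma_k$. In particular $W$ is bounded. By Lemma \ref{weiss} it decreases to a limit $E_0$, and $|\bv_t|^2$ is integrable near $t=\infty$. Hence every blow-up limit is a cone of energy $E_0$.

The blow-up limits form a compact family $\cK$, and \eqref{hyp} holds for all large $t$. So Proposition \ref{decay} gives $0\le W(t)-E_0\le Ct^{-3}$ for large $t$. Summing \eqref{cacc} we find $\int_T^\infty\eps^2\,dt\le CT^{-3}$, and therefore
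$$\int_T^{2T}\|\bv_t\|_{L^\infty}\,dt\le T^{1/2}\Big(\int_T^\infty\eps^2\,dt\Big)^{1/2}\le\frac CT.$$
Adding these estimates for $T,2T,4T,\dots$ shows that $\bv(t)$ converges uniformly to a single $\bp\in\cK$, with $\|\bv(T)-\bp\|_{L^\infty}\le C/T$. Taking $T=-\log|x|$ finishes the proof.
\end{proof}

\section{Regular intersection points}

In this section we prove Theorem \ref{T2}. All constants are universal. First we show that flatness on one circle implies monotonicity of the gaps inside it.

\begin{lem}\label{mono}
Let $\bu$ be a solution in a neighborhood of $\overline B_1$ with
$$|\bu-\bp_0|+|\nabla\bu-\nabla\bp_0|\le\sigma\quad\text{on }\partial B_1.$$
If $\sigma>0$ is small enough, then $|\partial_1w_k|\le C\sigma\,\partial_2w_k$ in $B_{3/4}$ for all $k$.
\end{lem}

\begin{proof}
Let $c_0$ be a small constant, let $\sigma\le c_0$, and let $\zeta:=(\pm c_0/\sigma,1)$. The gaps $w=\frac{g_k}2(x_2^+)^2$ of $\bp_0$ satisfy $w-\partial_\zeta w\le0$ on $\partial B_1$, so
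\begin{equation}\label{bdry}
w_k-\partial_\zeta w_k\le Cc_0\quad\text{on }\partial B_1.
\end{equation}
For small $s>0$ put
$$z_k:=w_k-(1-s)w_k(\cdot+s\zeta),\qquad d_k:=(1-s)\mu_k(\cdot+s\zeta)-\mu_k,\qquad\Theta:=\sum\beta_kz_k^+.$$
By \eqref{EL} we have $\Delta z_k=sg_k+\sum_jA_{kj}d_j$, with $d_k\ge0$ where $z_k>0$ and $d_k\le0$ where $z_k<0$. Recall Kato's inequality $\Delta z^+\ge\chi_{\{z>0\}}\Delta z$ for $z\in W^{2,1}_{loc}$ \cite{K}, and that $\Delta z=0$ a.e.\ on $\{z=0\}$. With $P(x):=\{k:z_k(x)>0\text{ or }d_k(x)>0\}$ we obtain
$$\Delta\Theta\ge\sum_{k\in P}\beta_k\Delta z_k=s\sum_{k\in P}\beta_kg_k+\sum_jd_j\Big(\sum_{k\in P}A_{jk}\beta_k\Big).$$
If $j\notin P$, then $d_j$ and the sum in parentheses are both nonpositive. If $j\in P$, then $d_j\ge0$ and that sum is at least $\sum_{k=1}^{N-1}A_{jk}\beta_k=g_j>0$. Thus
$$\Delta\Theta\ge cs\,\chi_{\{\Theta>0\}}.$$
Now $z_k/s\to w_k-\partial_\zeta w_k$ uniformly as $s\to0$. So \eqref{bdry} and the maximum principle give $\Theta\le Cc_0s$ in $B_1$ for small $s$. If $c_0$ is small, \eqref{ND} forces $\Theta=0$ in $B_{3/4}$. Letting $s\to0$, we get $\partial_\zeta w_k\ge w_k\ge0$ in $B_{3/4}$ for both choices of $\zeta$.
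\end{proof}

\begin{lem}\label{improve}
There are $\sigma_1\in(0,1)$ and $T_0$ with the following property. Let $\bu$ be a solution in $B_1$ with $|\partial_1w_k|\le\sigma_1\partial_2w_k$ for all $k$. Suppose that every $\Gamma_k$ meets $\overline B_{e^{-T}}$, where $T\ge T_0$. Then, after a rotation,
$$|\partial_1w_k|\le\frac CT\,\partial_2w_k\quad\text{in }B_{e^{-T}},\quad\text{for all }k.$$
\end{lem}

\begin{proof}
Take $\delta$ small enough for Propositions \ref{loj} and \ref{decay}, with $\cK=\{\bp_0\}$. We claim that \eqref{hyp} holds on $[T/5,4T/5]$ if $\sigma_1$ is small and $T_0$ is large. Otherwise, let $\sigma_1\to0$ and $T\to\infty$ along a sequence of counterexamples, and rescale each one at a time where \eqref{hyp} fails. By Lemma \ref{compact}, a subsequence converges in $C^1_{loc}$ to a solution with $0\in\bigcap\Gamma_k$, whose gaps are nondecreasing functions of $x_2$ alone. All its contact sets equal $\{x_2\le0\}$, so it is $\bp_0$. This contradiction proves the claim.

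By Proposition \ref{decay}, $|W-E(\bp_0)|\le CT^{-3}$ on $[2T/5,3T/5]$. Hence this interval contains some $[t,t+3]$ with $W(t)-W(t+3)\le CT^{-4}$. By \eqref{cacc} it contains a time $s$ at which $\bv(s)$ is an $\eps(s)$-approximate cone with $\eps(s)\le CT^{-2}$. After a rotation, Proposition \ref{loj} gives
$$\|\bv(s)-\bp_0\|_{C^1}+\|\bv_t(s)\|_{L^\infty}\le C/T.$$
We conclude by applying Lemma \ref{mono} to $e^{2s}\bu(e^{-s}x)$ with $\sigma=C/T$, since $\frac34e^{-s}\ge e^{-T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A \emph{reduced problem} is obtained by keeping a block of consecutive membranes and merging some neighbors within it. A merged membrane carries the sum of the weights and the weighted average of the forces, so the forces remain strictly decreasing. There are finitely many reduced problems, and we fix $\sigma_1$, $T_0$ and $C$ for which Lemma \ref{improve} holds in all of them.

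Since $\Delta(\bu-\bp_0)$ is bounded, $\|\bu-\bp_0\|_{C^1(\overline B_{9/10})}\to0$ as $\eps_0\to0$. So for small $\eps_0$, Lemma \ref{mono} (rescaled) gives $|\partial_1w_k|\le\sigma_1\partial_2w_k$ in $B_{2/3}$ for all $k$. In this ball $w_k>0$ when $x_2\ge C\eps_0^{1/2}$, while $w_k=0$ when $x_2\le-C\eps_0^{1/2}$ by \eqref{ND}. Hence in $B_{2/3}$ each $\Gamma_k$ is the graph of a $\sigma_1$-Lipschitz function $\varphi_k$.

Fix $k$, a point $x_0\in\Gamma_k\cap B_{1/2}$ and a radius $r=\frac16e^{-NT}$ with $T\ge T_0$. Let $r_l:=\frac16e^{-lT}$. One of the $N$ intervals $(r_{l+1},r_l]$, $0\le l<N$, contains none of the $N-1$ numbers $\dist(x_0,\Gamma_j)$. For this $l$, every index $j$ is of one of three kinds:
\begin{enumerate}
\item[a)] $w_j>0$ in $B_{r_l}(x_0)$;
\item[b)] $w_j\equiv0$ in $B_{r_l}(x_0)$;
\item[c)] $\Gamma_j$ meets $\overline B_{r_{l+1}}(x_0)$.
\end{enumerate}
Cut the stack at the indices of kind a), keep the block containing $u_k$ and $u_{k+1}$, merge across the indices of kind b), and subtract the weighted averages. By \eqref{EL2} the result solves a reduced problem in $B_{r_l}(x_0)$. Its gaps are the $w_j$ of kind c) in the block, and $w_k$ is one of them. So Lemma \ref{improve} provides a unit vector $\nu$ with
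$$|\partial_{\nu^\perp}w_k|\le\frac CT\,\partial_\nu w_k\quad\text{in }B_{r_{l+1}}(x_0)\supset B_r(x_0).$$
It follows that every chord of $\Gamma_k\cap B_r(x_0)$ makes an angle at most $C/T\le C/|\log r|$ with the line $\R\nu^\perp$. These chords have slopes in $[-1,1]$, so any two of the slopes differ by at most $C/|\log r|$. This holds for all $x_0$ and all small $r$. Therefore $\varphi_k$ is differentiable, and $\varphi_k'$ has the stated modulus of continuity.
\end{proof}

\end{document}
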